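# Complete output coupling and drainage of a dilute Bose-Einstein condensate under gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the long-time behaviour of the coupled Gross-Pitaevskii equations for a pulsed output coupler. For any repulsive interaction and any strength of gravity, we prove that a sufficiently weak pulse leaves the trap completely, in two and three dimensions, and freezes into a freely falling profile. The trapped condensate absorbs a bounded amount of energy, and its recoil settles into a harmonic oscillation. The escape, energy and recoil results hold for every output fraction in one dimension, and in higher dimensions if the two components interact over a nonzero range. We also show that a condensate falling through an optical constriction drains completely, however strong the repulsion.

## 1. Introduction

Short radio-frequency pulses release falling clouds of atoms from a magnetically trapped condensate [1]. Jackson, McCann and Adams [2] simulated this process with two coupled Gross-Pitaevskii equations, over a few units of trap time. They found a crescent-shaped "daughter" pulse that detaches and expands, and a trapped "parent" that recoils and then oscillates. They also found that an optical constriction holds back excited modes. Weak pulses now serve as precision probes of the parent's motion [3].

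Work on the coupled equations has relied on numerical integration or the Thomas-Fermi approximation [4,5]. Analytical theories with gravity treat the output as a linear wave [6–8] or as classical particles [3]. The propagation theory of Riou *et al.* [8], for example, assumes that the parent is unaffected and that the output has no self-interaction. Rigorous results cover linear waves in a uniform field plus a static potential [9,10], and nonlinear waves in a uniform field alone [11]. We know of no long-time result that includes the back-action on the parent.

There are two obstacles. The gravitational energy is unbounded below, so energy conservation does not stop the daughter from heating the parent indefinitely. Also, the parent presents a large time-dependent potential, which might retain part of the daughter.

Here we overcome both by measuring the daughter's energy relative to a suitable downward flow. We obtain complete escape, bounded heating, a limiting recoil and a limiting pulse shape. We also bound the error of the frozen-parent approximation uniformly in time. The construction combines three known ideas: the Morawetz identity [12], modulated energies [13], and exponential weights of slowly varying rate, as used for linear resolvent bounds [10,14].

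Section 2 constructs the monotone functional. Section 3 applies it to the output coupler, and Section 4 to the constriction.

## 2. A monotone functional for the falling condensate

We use the oscillator units of Ref. [2] in $d\le3$ dimensions. Write $r=(x,y)$, where $y$ is the *depth*, and put $\langle y\rangle=(1+y^2)^{1/2}$ and $y_+=\max(y,0)$. Consider

$$i\partial_tv=(H_0+C\rho+W)v,\qquad H_0=-\nabla^2-Gy,\qquad \rho=|v|^2,\tag{1}$$

with $G>0$, $C\ge0$ and a real potential $W(t,r)$. Solutions lie in $\Sigma=\{\psi\in H^1:|r|\psi\in L^2\}$.

Throughout, $I$ is a time interval with $\frac12\le|I|\le1$. In this section the positive constants $K,c$ depend only on $G$, and a subscript shows any further dependence.

### 2.1 The reference flow

Fix three smooth functions:

- $0\le\chi\le1$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$;
- $0<\chi_1\le1$, equal to 1 for $s\ge-2$ and to $|s|^{-9/8}$ for $s\le-3$;
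- $\alpha(s)=\int_{-\infty}^s\alpha'$, where $0<\alpha'<1$, $\alpha'=e^s$ for $s\le-1$, and $\alpha'=1-s^{-9/8}$ for $s\ge2$.

For parameters $1\le k\le R$, let $y_1=2R+R\ln(8kR)$. Define a momentum profile $a(y)>0$, with $\kappa=a'/a$, by

$$a^2=GR\,\alpha\Big(\frac{y-y_1}{R}\Big)\quad(y\ge2R),\qquad \kappa=k\chi(y/R)+\frac{\chi_1(y/R)}{2R}\quad(y\le2R).$$

The two pieces join smoothly, with $a(2R)^2=G/8k$. Thus $a$ grows exponentially across the trap and approaches the free-fall momentum far below it. Put

$$\Gamma=2G-2(a^2)'+\kappa\kappa'-\kappa'',\qquad g(y)=\begin{cases}1,&y\le R,\\(R/y)^{9/8},&y>R.\end{cases}$$

**Lemma 1.** If $R$ is large enough in terms of $k$ and $G$, the following hold.

(a) $\Gamma\ge cg$.

(b) $\kappa\ge k$ for $|y|\le R$; $\kappa\ge c/y$ for $y\ge R$; and $\kappa\ge cR^{1/8}|y|^{-9/8}$ for $y\le-R$.

(c) $\kappa\le2k$, $a'\le K\sqrt k$, $|\kappa'|+|a''|\le K_k$ and $0<(a^2)'<G$. For $y\ge2R$, also $\kappa+|\kappa'|^{1/2}\le K(\ln R)/y$.

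(d) $a^2\le G(1+y_+)$, and $b:=a^2-Gy+B\ge0$ for some $0<B\le KR\ln R$.

(e) $a^2\ge c_{k,R}\langle y_+\rangle$. In particular $ga\ge c_{k,R}\langle y_+\rangle^{-5/8}$.

*Proof.* For $y\le2R$ we have $a^2\le G/8k$ and $\kappa\le3k/2$, so $2(a^2)'=4\kappa a^2\le3G/4$. Also $|\kappa'|\le Kk/R$ and $|\kappa''|\le Kk/R^2$. Hence $\Gamma\ge G$ there once $R\gg k^2$.

For $y\ge2R$, put $s=(y-y_1)/R$. Then $\kappa=\beta(s)/2R$, where $\beta=\alpha'/\alpha$ is comparable to $(1+s_+)^{-1}$ and has $n$th derivative $O((1+s_+)^{-1-n})$. Therefore

$$\Gamma=2G(1-\alpha')+O\big(R^{-3}(1+s_+)^{-3}\big)\ge c(1+s_+)^{-9/8}.$$

In this region $a^2\le KR(1+s_+)$ and $R(1+s_+)\le y\le KR(1+s_+)\ln R$. These facts give (a)–(c).

The function $a^2-Gy$ decreases. Since $1-\alpha'$ is integrable at $+\infty$, its limit is $-Gy_1+O(R)$. Taking $B$ to be minus this limit gives (d). Finally, $\kappa$ is integrable at $-\infty$ and $a^2\sim Gy$ at $+\infty$, which gives (e). ∎

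### 2.2 The monotonicity identity

Let $j=\mathrm{Im}(\bar vv_y)$ and $S'=a$. Define

$$\Phi=e^{-iS}v,\qquad w=\sqrt a\,\Phi,\qquad \mathcal M=\int(B\rho+2a^2\rho-2aj).$$

The continuity and momentum equations for (1) give

$$\frac d{dt}\int a^2\rho=4\int aa'j,$$

$$\frac d{dt}\int aj=\int\Big[2a'|v_y|^2-\tfrac12a'''\rho+\tfrac C2a'\rho^2+a\rho(G-W_y)\Big].$$

As usual, these hold in time-integrated form for solutions in $\Sigma$, by regularization [15]. Using $|\Phi_y|^2=|v_y|^2-2aj+a^2\rho$, we get

$$\dot{\mathcal M}=-\int\Big[4a'|\Phi_y|^2-a'''\rho+Ca'\rho^2+2a(G-2aa')\rho\Big]+2\int a\rho W_y .$$

Now $a'''=(\kappa''+3\kappa\kappa'+\kappa^3)a$, and integration by parts gives

$$\int a'|\Phi_y|^2=\int\kappa\big|w_y-\tfrac12\kappa w\big|^2=\int\Big[\kappa|w_y|^2+\big(\kappa\kappa'+\tfrac14\kappa^3\big)|w|^2\Big].$$

The terms in $\kappa^3$ cancel, leaving

$$\dot{\mathcal M}=-\int\big(4\kappa|w_y|^2+\Gamma|w|^2+Ca'\rho^2\big)+2\int W_y|w|^2 .$$

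The self-interaction has a favourable sign. By Lemma 1(a) there is $c_1=c_1(G)>0$ such that

$$\dot{\mathcal M}\le-c_1\mathcal D+2\int W_y|w|^2,\qquad \mathcal D=\int\big(\kappa|w_y|^2+g|w|^2\big).\tag{2}$$

### 2.3 Absorbing the potential

For any function $V$, write $\mathcal R_I[V]=\int_I\big|\int V_y|w|^2dr\big|\,dt$.

**Lemma 2.** We have

$$\sup_{t\in I}\int g|w|^2\le K\sqrt k\int_I\mathcal D.\tag{3}$$

If $|V|\le M(t)\sqrt{\kappa g/k}$, then

$$\mathcal R_I[V]\le Kk^{-1/4}\|M\|_{L^2(I)}\int_I\mathcal D.\tag{4}$$

*Proof.* We have $j=|w|^2+a^{-1}\mathrm{Im}(\bar ww_y)$ and $|g'|\le Kg\kappa$. So

$$\Big|\frac d{dt}\int g|w|^2\Big|=2\Big|\int(ga)'j\Big|\le K\int\big(ga'|w|^2+g\kappa|w||w_y|\big)\le K\sqrt k\,\mathcal D.$$

The time average of $\int g|w|^2$ over $I$ is at most $2\int_I\mathcal D$, and (3) follows. Integration by parts and the Cauchy-Schwarz inequality give

$$\mathcal R_I[V]\le2\Big(\int_I\mathcal D\Big)^{1/2}\Big(k^{-1}\int_IM^2\int g|w|^2\Big)^{1/2}.$$

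Inserting (3) proves (4). ∎

By Lemma 1(b), the hypothesis of (4) holds whenever

$$|V|\le M\ \ (|y|\le R),\qquad |V|\le cM(kR)^{-1/2}(R/|y|)^{17/16}\ \ (|y|\ge R).\tag{5}$$

A potential of any size can therefore be absorbed by increasing $k$.

## 3. The output coupler

### 3.1 The coupled equations

The daughter $v$ obeys (1), and the parent $u$ obeys

$$i\partial_tu=(H_p+C|u|^2+U*\rho)u,\qquad H_p=-\nabla^2+\tfrac14r^2,\qquad W=U*|u|^2.\tag{6}$$

A short pulse with output fraction $f\in(0,1)$ prepares

$$u(0)=\sqrt{1-f}\,\phi,\qquad v(0)=\sqrt f\,\phi,\qquad \phi\in\Sigma,\quad\|\phi\|_2=1.$$

The model of Ref. [2] has $d=2$, contact interaction $U=C\delta$, and $\phi$ equal to the ground state. The two norms are conserved, as is the energy

$$E=E_p[u]+\int\big(|\nabla v|^2-Gy\rho+\tfrac C2\rho^2+W\rho\big),$$

$$E_p[u]=\int\big(|\nabla u|^2+\tfrac14r^2|u|^2+\tfrac C2|u|^4\big).$$

The local theory in $\Sigma$ is standard [15]. The moment $m=\int\langle y\rangle\rho$ satisfies $|\dot m|\le2\|\nabla v\|_2\le2(E+Gm)^{1/2}$. Solutions are therefore global, and are bounded on $[0,1]$ uniformly in $f$.

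### 3.2 Results

**Theorem 1.** Let $C\ge0$, $G>0$ and $\phi$ be arbitrary, and assume one of the following.

- *Case 1:* $d=2$ or $3$, $U=C\delta$, and $f\le f_0$, for a certain $f_0(C,G,\phi)>0$.
- *Case 2:* $d=1$, $U=C\delta$, and $f$ is arbitrary.
- *Case 3:* $d\le3$, $U\ge0$ is even, bounded and compactly supported, and $f$ is arbitrary.

Then the following hold.

(i) **Bounded heating.** $\sup_{t\ge0}E_p[u(t)]<\infty$.

(ii) **Complete escape.** For each depth $Y\ge0$, the population $n(Y,t)=\int_{y<Y}\rho$ tends to zero, and
$$\int_0^\infty n(Y,t)\,dt\le K(1+Y)^{5/8}.$$

(iii) **Recoil.** There are $A\ge0$ and $t_0$ such that
$$\int y|u|^2-A\cos(t-t_0)\to0\qquad(t\to\infty).$$

(iv) **Limiting shape.** In Case 1, and in Case 3 with $d=2$, there is $v_+\in L^2$ with $\|v(t)-e^{-itH_0}v_+\|_2\to0$. Hence, with $e_y$ the downward unit vector and a unitary Fourier transform,
$$(2t)^d\rho(t,\,2tp+Gt^2e_y)\to|\hat v_+(p)|^2\quad\text{in }L^1(dp).$$

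(v) **Dependence on the output fraction.** Suppose $\phi$ is the ground state of $E_p$. Then $A$, $\sup_tE_p[u(t)]-E_p[\phi]$ and the constant in (ii) are each at most $Kf$. In Case 1, moreover,
$$\sup_{t\ge0}\big\|f^{-1/2}v(t)-e^{-it(H_0+C\phi^2)}\phi\big\|_2\le Kf^{1/16}.\tag{7}$$
The constants in (v) do not depend on $f$.

Part (iv) says that the pulse eventually only falls and dilates. Estimate (7) justifies neglecting both the back-action and the daughter's self-interaction for all time, including in the far field.

### 3.3 The energy bound

Constants may now depend on $C,G,\phi,U$, but not on $f$. In this subsection they are also independent of $R$. Define

$$\mathcal L=E+\mathcal M=E_p[u]+\int\big(|\nabla\Phi|^2+b\rho+\tfrac C2\rho^2+W\rho\big).$$

Every term on the right is non-negative. So $\mathcal L$ controls $u$ in $\Sigma$ and $|v|=|\Phi|$ in $H^1$. Since $E$ is constant, $\mathcal L$ obeys (2).

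By Lemma 1(d) and Section 3.1, $\mathcal L\le K_0+Bf$ on $[0,1]$, with $K_0\ge0$ independent of $k,R,f$. In Case 1, set $\mathcal E=K_0+2$ and require $f\le1/B$. In the other cases, set $\mathcal E=K_0+B+1$.

We shall choose $k$ and $R$, independently of $f$, so that

$$\sup_I\mathcal L\le\mathcal E\quad\Longrightarrow\quad2\mathcal R_I[W]\le\tfrac12c_1\int_I\mathcal D.\tag{8}$$

Suppose this has been done. If $T\ge1$ and $\mathcal L\le\mathcal E$ on $[0,T]$, we partition $[0,T]$ into intervals $I$ and obtain

$$\mathcal L(T)+\tfrac12c_1\int_0^T\mathcal D\le\mathcal L(0)\le\mathcal E-1.\tag{9}$$

By continuity, (9) then holds for all $T\ge1$. This proves (i) and

$$\Delta:=\int_0^\infty\mathcal D\,dt\le\frac2{c_1}\big(\mathcal L(0)-\inf\mathcal L\big)<\infty.\tag{10}$$

It remains to prove (8). We use the Strichartz estimates [16], which follow from the dispersive bound $K|t|^{-d/2}$. That bound holds for $e^{-itH_0}$ at all times, and for $e^{-itH_p}$ when $|t|\le1$. For contact interactions we write $Q=C(|u|^2+\rho)$.

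**Cases 2 and 3.** We claim that

$$W\le M(t)\min(1,\mathcal E/y^2),\qquad\|M\|_{L^2(I)}\le K,\tag{11}$$

with $K$ independent of $k$ and $\mathcal E$. In Case 3 this follows from $\int|u|^2\le1$ and $\int y^2|u|^2\le4\mathcal E$.

In Case 2, let $z=\|u\|_{L^4(J;L^\infty)}+\|v\|_{L^4(J;L^\infty)}$ for $J\subset I$. The Strichartz estimate and conservation of the norms give $z\le K+K|J|^{1/2}z^2$. So $z\le K$ on short intervals of a fixed length, and hence on $I$. Next,

$$(i\partial_t-H_p)(yu)=Qyu+2u_y.$$

The right side has $L^1(I;L^2)$ norm at most $K\sqrt{\mathcal E}$, so $\|yu\|_{L^4L^\infty}\le K\sqrt{\mathcal E}$. Thus (11) holds with $M=C(\|u\|_\infty^2+\|yu\|_\infty^2/\mathcal E)$.

Choose $k$ so that the coefficient in (4) is at most $c_1/4$. Since $\mathcal E\le KR\ln R$,

$$\mathcal E/y^2\le KR^{-1}(\ln R)(R/|y|)^2.$$

For large $R$, (11) therefore implies (5), and (8) follows.

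**Case 1.** Here $\mathcal E$ is a fixed constant, but the parent's tails need finer control. Define

$$\|\psi\|_{X_p}=\big\|\,\|\psi\|_{L^p_y}\big\|_{L^4(I\times\mathbb R_x^{d-1})},\qquad X=X_2.$$

For $H=H_0$ or $H_p$, a solution of $(i\partial_t-H)\psi=F+F'$ on $I$, or on any subinterval, satisfies

$$\|\psi\|_X+\|\psi\|_{L^2L^6}\le K\big(\inf_t\|\psi(t)\|_2+\|F\|_{L^1L^2}+\|F'\|_{L^2L^{6/5}}\big).\tag{12}$$

The $L^2L^6$ bound is from Ref. [16]. For $d=2$ one may also add $\|\psi\|_{L^4_{t,r}}$ on the left.

To obtain the $X$ bound, note that $H$ separates and that its vertical propagator is unitary on $L^2_y$. The transverse Strichartz estimate and Minkowski's inequality then handle the homogeneous equation. The source $F'$ is handled by duality and the Christ-Kiselev lemma [17]. That lemma states that boundedness of an integral operator from $L^p_t$ to $L^q_t$, with $p<q$, passes to its retarded part.

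*Step 1: the parent.* The bound on $\mathcal L$ gives

$$\|Q\|_3+\|\nabla Q\|_{3/2}+\|u\|_6\le K.$$

The equations for $ru$ and $\nabla u$ have sources $Qru+2\nabla u$ and $\nabla(Qu)+\frac12ru$. These are bounded in $L^\infty L^{6/5}+L^\infty L^2$. By (12), the functions $u$, $ru$ and $\nabla u$ are bounded in $X\cap L^2L^6$. In particular, $\|W\|_\infty\le K(1+\|\nabla u\|_6)$ is bounded in $L^2(I)$.

Take a smooth partition $1=\theta_0(y)+\sum_L\theta_L(y)$, with $L=R,2R,4R,\dots$. Here $\theta_0$ is supported in $|y|\le R$ and $\theta_L$ in $L/2\le|y|\le2L$. By (4),

$$\mathcal R_I[\theta_0W]\le Kk^{-1/4}\int_I\mathcal D.\tag{13}$$

Let $\zeta_L(y)$ equal 1 on the support of $\theta_L$ and vanish outside $L/4\le|y|\le4L$. All these cutoffs vary on the scale $L$.

We have $\|\zeta_Lu\|_X\le K/L$ and $\|(\zeta_Lu)_y\|_X\le K$. The Gagliardo-Nirenberg inequality in $y$ then gives $\|\zeta_Lu\|_{X_{16/7}}\le KL^{-15/16}$. Hence $W_L=\theta_LW$ satisfies

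$$\|W_L\|_{\mathcal Y}\le KL^{-31/16},\qquad\|\partial_yW_L\|_{\mathcal Y}\le KL^{-15/16},\qquad\mathcal Y=L^2_{t,x}L^{16/15}_y.\tag{14}$$

*Step 2: the daughter.* The function $\Phi$ solves $P\Phi=0$, where

$$P=i\partial_t-\tilde H-Q,\qquad\tilde H=e^{-iS}H_0e^{iS}=-\nabla^2-2ia\partial_y-ia'+a^2-Gy.$$

Estimate (12) also holds for $\tilde H$, since the phase does not change any norm in it.

Suppose $P\psi=F+F'$ and $0<\tau\le1$. Cut $I$ into intervals of length comparable to $\tau$, as in Ref. [18]. Apply (12) on each, using $\|Q\psi\|_{6/5}\le K\|\psi\|_2$, and sum the squares. This gives

$$\|\psi\|_X+\|\psi\|_{L^2L^6}\le K\big(\tau^{-1/2}\|\psi\|_{L^2L^2}+\tau^{1/2}\|F\|_{L^2L^2}+\|F'\|_{L^2L^{6/5}}\big).\tag{15}$$

Put $q=\zeta_Lw$ and $N^2=L^{9/8}\int_I\mathcal D$. On the support of $\zeta_L$, both $\kappa$ and $g$ exceed $cL^{-9/8}$. So

$$\|q\|_{L^2L^2}+\|q_y\|_{L^2L^2}\le KN.$$

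For any function $\sigma(y)$,

$$P(\sigma\Phi)=2\sigma'\Phi_y+(\sigma''+2ia\sigma')\Phi.\tag{16}$$

Taking $\sigma=\zeta_L\sqrt a$ and $\lambda=\kappa+1/L$, we find

$$|Pq|\le K\lambda|w_y|+K(\lambda^2+|\kappa'|+a\lambda)|w|.$$

On the support of $\zeta_L$ we have $\lambda^2\le K_k\kappa$. The square of the coefficient of $|w|$ is at most $K_kL^{1/8}g$. Indeed, for $y\le2R$ that coefficient is at most $K_k$, while $g\ge c$. For $y\ge2R$ its square is at most $K(\ln R)^2/L$ by Lemma 1, while $L^{1/8}g\ge cR^{9/8}/L$. Consequently

$$\|Pq\|_{L^2L^2}\le K_kL^{-1/2}N.$$

Now (15) with $\tau=1$ gives $\|q\|_X+\|q\|_{L^2L^6}\le K_kN$.

Let a subscript $h$ denote translation by $h$ in $y$. Then

$$P(q_h-q)=(Pq)_h-Pq+(\tilde H_h-\tilde H)q_h+(Q_h-Q)q_h.$$

The coefficients of $\tilde H$ have derivatives bounded by $K_k$. So the first three terms have $L^2L^2$ norm at most $K_k(L^{-1/2}+|h|)N$. The last has $L^2L^{6/5}$ norm at most $K_k|h|N$, because $\|Q_h-Q\|_{3/2}\le K|h|$.

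Also $\|q_h-q\|_{L^2L^2}\le K|h|N$. Choosing $\tau=\min(1,|h|\sqrt L)$ in (15) yields

$$\|q_h-q\|_X\le K_k\big(|h|+|h|^{1/2}L^{-1/4}\big)N.\tag{17}$$

*Step 3: the interaction.* Decompose $q$ into Littlewood-Paley pieces $q^{(\nu)}$ of vertical frequency $\nu=1,2,4,\dots$, where the first includes all lower frequencies. Each later piece is an average of differences $q_h-q$ against a Schwartz kernel of width $1/\nu$. So (17) and Bernstein's inequality give

$$\|q^{(\nu)}\|_{X_{32}}\le K_k\,\nu^{15/32}\big(\nu^{-1}+\nu^{-1/2}L^{-1/4}\big)N.$$

Split $q=q^<+q^>$ at $\nu=\sqrt L$. Summing over $\nu$,

$$\|q^<\|_{X_{32}}\le K_kN,\qquad\|q^<_y\|_{X_{32}}\le K_kL^{1/2}N,\qquad\|q^>\|_{X_{32}}\le K_kL^{-1/4}N.$$

On the support of $W_L$ we have $|w|^2=|q|^2$. Integrate by parts in the term containing $|q^<|^2$, and leave the derivative on $W_L$ in the others. Hölder's inequality and (14) give

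$$\mathcal R_I[W_L]\le K_k\big(L^{-31/16+1/2}+L^{-15/16-1/4}\big)N^2\le K_kL^{-1/16}\int_I\mathcal D.\tag{18}$$

Adding (13) and summing over $L$,

$$\mathcal R_I[W]\le\big(Kk^{-1/4}+K_kR^{-1/16}\big)\int_I\mathcal D.$$

Choose $k$ large, then $R$ large, and finally $f_0\le1/B$. This proves (8) in Case 1.

### 3.4 Escape, recoil and pulse shape

The parameters $k$ and $R$ are now fixed, and constants may depend on them.

**Escape.** From (3), (10) and Lemma 1(e),

$$\sum_{n\ge0}\ \sup_{n\le t\le n+1}\int\langle y_+\rangle^{-5/8}\rho\le K\Delta.\tag{19}$$

This proves both statements in (ii).

**Recoil.** The moment $Z=\int y|u|^2$ obeys

$$\ddot Z+Z=2\mathcal F,\qquad\mathcal F=\int\rho W_y=\int\big[(W/a)_y+\kappa W/a\big]|w|^2.$$

Since $a^{-1}$ and $\kappa$ are bounded, $W/a$ satisfies the bounds used above for $W$, with larger constants. The first term in $\mathcal F$ is therefore controlled by (4), together with (18) in Case 1.

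For the second term, use (3) and the bound $W\le KMg$ from (11). In Case 1, use (3) for $\theta_0W$, and bound each remaining piece by $K\|W_L\|_{\mathcal Y}\|q\|_{X_{32}}^2$. In every case,

$$\int_0^\infty|\mathcal F|\,dt\le K\Delta.$$

Variation of constants proves (iii). If $Z(0)=\dot Z(0)=0$, it gives

$$A=2\Big|\int_0^\infty e^{it}\mathcal F\,dt\Big|\le K\Delta.\tag{20}$$

**Shape in three dimensions.** In Case 1, for either dimension, apply (15) and (16) with $\tau=1$ and $\sigma=\langle y\rangle^{-5/16}$. By Lemma 1, the squared norms on the right of (15) are at most $K\int_I\mathcal D$. Hence

$$\int_0^\infty\|\langle y\rangle^{-5/16}v\|_6^2\,dt\le K\Delta.\tag{21}$$

Moreover,

$$\|\langle y\rangle W\|_{3/2}\le C\|\langle y\rangle u\|_2\|u\|_6\le K,\qquad\|v\|_3^2\le\|v\|_2\|v\|_6\le K\sqrt f.$$

For $d=3$, the endpoint Strichartz estimate on $[0,T]$ now gives

$$\|v\|_{L^2L^6}\le K\big(\sqrt f+\sqrt\Delta+\sqrt f\,\|v\|_{L^2L^6}\big).$$

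After reducing $f_0$, we obtain $\|v\|_{L^2L^6}\le K(\sqrt f+\sqrt\Delta)$ on $[0,\infty)$. The source $Qv$ then lies in $L^2L^{6/5}$, so $e^{itH_0}v(t)$ converges in $L^2$.

**Shape in two dimensions.** Here $\langle y\rangle W\le M(t)$, with $M$ uniformly bounded in $L^2(I)$. In Case 3 this follows from (11). In Case 1, apply $\|\psi\|_\infty^2\le K\|\psi\|_4\|\nabla\psi\|_4$ to $u$ and to each $\zeta_Lu$, and use the $L^4_{t,r}$ version of Step 1. By (19),

$$\int_0^\infty\|\langle y\rangle^{5/8}Wv\|_2^2\,dt\le K\Delta.\tag{22}$$

The energy-normalized eigenfunctions of $-\partial_y^2-Gy$ are translates of a single bounded Airy function. Plancherel's theorem in the energy therefore gives

$$\iint|e^{-itH_0}\psi(x,y)|^2\,dx\,dt\le K\|\psi\|_2^2\quad\text{for every }y.$$

Since $\langle y\rangle^{-5/4}$ is integrable, duality and (22) show that $\int_0^\infty e^{isH_0}Wv\,ds$ converges in $L^2$. Define

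$$v_T(t)=-i\int_T^te^{-i(t-s)H_0}Wv\,ds.$$

By the Strichartz estimate and the Christ-Kiselev lemma, $\|v_T\|_{L^4([T,\infty)\times\mathbb R^2)}$ is at most $K\sqrt\Delta$, and it tends to zero as $T\to\infty$.

Let $\Psi$ solve (1) with $W=0$ and $\Psi(T)=v(T)$. In the falling frame this is the free defocusing cubic equation [11]. Dodson's theorem [19] states that in two dimensions its solutions are global, with $L^4_{t,r}$ norm bounded in terms of their $L^2$ norm.

Split $[T,\infty)$ into intervals on which $\|\Psi\|_{L^4}\le\delta$, for a small fixed $\delta$. Their number is bounded independently of $T$. On each one, $\epsilon=v-v_T-\Psi$ satisfies

$$\|\epsilon\|_{L^\infty L^2\cap L^4}\le K\|\epsilon(\text{start})\|_2+K\big(\delta+\|\epsilon\|_{L^4}+\|v_T\|_{L^4}\big)^2\big(\|\epsilon\|_{L^4}+\|v_T\|_{L^4}\big).$$

Since $\epsilon(T)=0$, continuity and induction over the intervals give $v\in L^4([T,\infty)\times\mathbb R^2)$ for large $T$. So $\rho v\in L^{4/3}_{t,r}$, and $e^{itH_0}v(t)$ converges.

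In both dimensions, the density formula in (iv) follows from free expansion and the identity [9]

$$|e^{-itH_0}\psi|(r)=|e^{it\nabla^2}\psi|(r-Gt^2e_y).$$

**Dependence on $f$.** Let $\phi>0$ be the ground state, with chemical potential $\mu$. It is smooth and rapidly decreasing, and $H_p+C\phi^2\ge\mu$. Therefore

$$E_p[u]\ge E_p[\phi]-\mu f+\tfrac C2\big\||u|^2-\phi^2\big\|_2^2.\tag{23}$$

Also $\mathcal L(0)\le E_p[\phi]+Kf$, so (10) gives $\Delta\le Kf$. By (2) and (8), $\mathcal L(t)\le E_p[\phi]+Kf$ for all $t$. Together with (19) and (20), this proves the three bounds of order $f$ in (v).

For (7), put

$$\tilde v=v/\sqrt f,\qquad v_0=e^{-it(H_0+C\phi^2)}\phi,\qquad\delta W=W-C\phi^2.$$

Differentiating the inner product of $v_0$ and $\tilde v$ gives

$$\|\tilde v(t)-v_0(t)\|_2^2\le2\int_0^\infty\!\!\int\big(|\delta W|+C\rho\big)|\tilde v||v_0|.\tag{24}$$

By (23), $\|\delta W\|_2\le K\sqrt f$. Interpolating with $\|\delta W\|_1\le K$ gives $\|\delta W\|_{3/2}\le Kf^{1/3}$. Interpolating again with $\|\langle y\rangle\delta W\|_{3/2}\le K$ gives

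$$\|\langle y\rangle^{5/8}\delta W\|_{3/2}\le Kf^{1/8}.$$

The proof of Theorem 2 below is independent of this subsection. Applied to the potential $C\phi^2$ without self-interaction, it gives the analogue of (10) for $v_0$. Hence $v_0$ satisfies (21), and lies in $L^2L^6$ for $d=3$ and in $L^4_{t,r}$ for $d=2$. By (21) and Hölder's inequality, the $\delta W$ term in (24) is at most $Kf^{1/8}$.

For $d=3$, the remaining term is at most

$$K\|v\|_{L^\infty L^3}^2\|\tilde v\|_{L^2L^6}\|v_0\|_{L^2L^6}\le K\sqrt f.$$

For $d=2$, we have $\|v\|_{L^4}\le K\sqrt f+K\|v\|_{L^4}^3$ on every interval $[0,T]$. After reducing $f_0$, this gives $\|v\|_{L^4}\le K\sqrt f$, so the term is at most $Kf$. This proves (7) and completes the proof of Theorem 1. ∎

## 4. Flow through a constriction

We now consider a single condensate falling along a focused doughnut beam. The peak intensity at each depth is inversely proportional to the beam area. The optical potential is therefore bounded, and it decays as $y^{-2}$ away from the focus. We work with this bounded potential. Its harmonic approximation, used in Ref. [2], is unbounded in $x$ and is not covered.

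**Theorem 2.** Let $d=2$ or $3$, and let $V(r)$ be real and Lipschitz with $|V|\le V_0\langle y\rangle^{-2}$. For any $C\ge0$, let $v$ solve (1) with $W=V$ and normalized data in $\Sigma$. Then $n(Y,t)\to0$ for every $Y\ge0$, and

$$\int_0^\infty n(Y,t)\,dt\le K(1+Y)^{5/8}\Big[1+\int\big(|\nabla v|^2+|y|\rho+C\rho^2\big)\Big|_{t=0}\Big].\tag{25}$$

The constant $K$ depends only on $V_0$ and $G$. For $d=2$, conclusion (iv) of Theorem 1 also holds.

*Proof.* Choose $k$ so that the coefficient in (4), with $M=V_0$, is at most $c_1/4$. For large $R$, the potential satisfies (5). Both choices depend only on $V_0$ and $G$.

The sum of the conserved energy and $\mathcal M$ is

$$\mathcal L=\int\big(|\nabla\Phi|^2+b\rho+\tfrac C2\rho^2+V\rho\big)\ge-V_0.$$

By (2) and (4), $\Delta\le(2/c_1)(\mathcal L(0)+V_0)$. By Lemma 1(d), this is at most a constant times the bracket in (25). Estimate (19) now gives (25) and $n(Y,t)\to0$.

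For $d=2$, (22) holds with $W=V$, and the argument following it applies unchanged. ∎

Every mode held above such a constriction is thus metastable, and interactions cannot trap it permanently. The interaction strength enters the bound on the mean residence time only through the initial energy. The constant $K$ grows very rapidly with $V_0$, so the result is consistent with efficient mode filtering over experimental times.

## 5. Summary

We constructed a functional that controls a condensate falling through a large, time-dependent potential. For the output coupler, it shows that the daughter escapes completely, the parent's energy stays bounded, and the recoil converges to a harmonic oscillation. For weak pulses in two and three dimensions, it also gives a limiting pulse shape and an all-time error bound for the frozen-parent approximation. The same functional proves complete drainage through an optical constriction.

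We have not computed the limiting profile, evaluated $f_0$, or optimized the exponent in (7). The parameters simulated in Ref. [2], $C=200$, $G=3$ and $f=0.2$, are covered by Case 3 whenever the mutual interaction is given a nonzero range. For a strictly zero-range interaction in two or three dimensions, the extension from weak pulses to arbitrary output fractions remains open.
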